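# A criterion for chaos from three-wave interactions in coupled reaction–diffusion systems

Claude

*Autonomous unpublished manuscript*

## Abstract

When patterns with two length scales appear together, the signs of the quadratic three-wave coefficients have been used to predict whether the outcome is steady or chaotic. We prove an exact criterion for the existence of chaos on the three-wave time scale, and show that it depends on more than these signs. We call the interactions *reciprocal* if the two types of isosceles triad can be put in gradient form simultaneously. If they are reciprocal, every solution of three-wave amplitude, on every periodic domain, is steady to leading order. If they are not, then for almost every ratio of length scales there are chaotic solutions arbitrarily close to onset, with entropy exceeding any prescribed multiple of the linear growth rate. Reciprocity can fail when all the coefficients have the same sign, and an exact calculation shows that this happens in the two-layer Brusselator. The chaotic sets that we construct are of saddle type.

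**Keywords:** Turing patterns, Brusselator, three-wave interactions, non-reciprocity, chaos

## 1. Introduction

Turing's proposal that diffusion can destabilise a uniform chemical state [1] was confirmed in the laboratory in 1990 [2]. If the reaction takes place in two coupled layers, two wavelengths can become unstable together, and both models [3] and experiments [4] then show a much richer range of patterns. The leading nonlinear effect is the interaction of three waves whose wavevectors form a triangle.

A single such triad is well understood [5, 6]. Its time dependence requires its two quadratic coefficients to have opposite signs. Rucklidge, Silber and Skeldon [7] proposed that this rule carries over to systems in which waves of all orientations are available. Castelino *et al.* [8] refined the proposal and tested it in over 4000 simulations of a two-layer Brusselator, finding persistent time dependence only with opposite signs. Recently, Pinkney, Rucklidge and Beaume [9] studied a model equation with wavenumber ratio $1/\sqrt7$, and found that four-wave interactions special to that ratio can also lead to chaos. The evidence for chaos in these studies is numerical. Rigorous constructions of chaos in extended systems exist in other settings, such as the work of Turaev and Zelik [10] on Ginzburg–Landau equations.

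Here we replace the sign rule by a necessary and sufficient condition, proved for the full partial differential equation (PDE). The new ingredient is a closed loop of four triads. Each triad in the loop may be a gradient system while the loop as a whole is not. The obstruction is analogous to Kolmogorov's cycle condition for reversible Markov chains [11], and non-reciprocal coupling is a familiar source of oscillation elsewhere [12]. We use the loop to produce a triple zero eigenvalue whose normal form is the Shimizu–Morioka system, as in [13]. Chaos in that system was established in [14] by a computer-assisted proof, which is the only computational input to our theorems.

Section 2 describes the three-wave interactions, and Section 3 states the criterion. Section 4 applies it to the Brusselator. Section 5 treats reciprocal interactions, and Sections 6 and 7 construct chaos in the other case, first in amplitude equations and then in the PDE. We conclude in Section 8.

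## 2. Nonlinear three-wave interactions

We consider a vector $u(x,t)$ of concentrations, with $x\in\mathbb R^2$, satisfying

$$
\partial_tu=D_\epsilon\nabla^2u+J_\epsilon u+\mathcal N_\epsilon(u). \tag{1}
$$

Here $D_\epsilon$ is a positive diagonal matrix and $\mathcal N_\epsilon$ is a polynomial with no constant or linear terms. Everything depends smoothly on a small parameter $\epsilon$. We write $\mathcal N_0(u)=\frac12\mathcal B(u,u)+O(|u|^3)$, with $\mathcal B$ symmetric and bilinear, and denote the linear part of (1) by $\mathcal L$.

We assume that the eigenvalues of $J_0-k^2D_0$ have negative real parts for all $k\ge0$, except for a simple zero eigenvalue at $k=1$ and at $k=q$, where $0<q<1$ and $q\ne\frac12$. Near $k=j\in\{1,q\}$, this eigenvalue continues as

$$
\sigma(k)=\epsilon r_j-c_j(k-j)^2+O\big(|k-j|^3+\epsilon|k-j|+\epsilon^2\big),\qquad c_j>0. \tag{2}
$$

We fix thin annuli $\mathcal A_1,\mathcal A_q$ about the two critical circles. On them, $\sigma$ is real and simple, with smooth right and left eigenvectors $v(k)$ and $v^\dagger(k)$ normalised by $v^\dagger\cdot v=1$. Outside the annuli, and on the complementary eigenspaces inside them, the linear evolution is bounded by $Ce^{-c(1+k^2)t}$. Throughout, $C$ and $c$ denote positive constants independent of $\epsilon$.

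Let $v_j$ and $v_j^\dagger$ be the eigenvectors at $k=j$, $\epsilon=0$. In the notation of [8], modes on the circles of radius $1$ and $q$ are called $z$ and $w$, and

$$
\begin{aligned}
Q_{zh}&=v_1^\dagger\cdot\mathcal B(v_1,v_1),&Q_{zw}&=v_1^\dagger\cdot\mathcal B(v_1,v_q),&Q_{ww}&=v_1^\dagger\cdot\mathcal B(v_q,v_q),\\
Q_{zz}&=v_q^\dagger\cdot\mathcal B(v_1,v_1),&Q_{wz}&=v_q^\dagger\cdot\mathcal B(v_1,v_q),&Q_{wh}&=v_q^\dagger\cdot\mathcal B(v_q,v_q).
\end{aligned}
$$

For patterns that are even in $x$, the amplitudes are real. The two types of isosceles triad then contribute the terms

$$
\begin{aligned}
(z,z',w):&\quad \dot z= Q_{zw}z'w,\quad \dot z'= Q_{zw}zw,\quad \dot w= Q_{zz}zz',\\
(w,w',z):&\quad \dot w= Q_{wz}w'z,\quad \dot w'= Q_{wz}wz,\quad \dot z= Q_{ww}ww'.
\end{aligned} \tag{3}
$$

The second type exists only if $q>\frac12$, and otherwise we disregard $Q_{wz}$ and $Q_{ww}$. In an equilateral triad, each mode is driven by the product of the other two, with coefficient $Q_{zh}$ or $Q_{wh}$.

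## 3. Role of the quadratic coefficients

We call the interactions **reciprocal** if there is a number $\mu>0$ such that

$$
Q_{zw}=\mu Q_{zz}\qquad\text{and, if } q>\tfrac12,\qquad Q_{ww}=\mu Q_{wz}. \tag{4}
$$

The sign rule asks that each equation have a positive solution $\mu$. Reciprocity asks that the two solutions agree. Their ratio is

$$
\kappa=\frac{Q_{zw}Q_{wz}}{Q_{zz}Q_{ww}},
$$

which does not depend on the normalisation of the eigenvectors. With non-zero coefficients, reciprocity can fail in three ways:

- **(a)** $Q_{zw}Q_{zz}<0$;
- **(b)** $q>\frac12$ and $Q_{wz}Q_{ww}<0$;
- **(c)** $q>\frac12$, both products are positive, and $\kappa\ne1$.

Three-wave interactions balance linear growth when $u=O(\epsilon)$, and they then act at a rate of order $\epsilon$. On a periodic domain $\Omega$, we measure sizes by

$$
\|f\|^2=\limsup_{T\to\infty}\frac1{T|\Omega|}\int_1^T\!\!\int_\Omega|f|^2\,dx\,dt.
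$$

**Theorem 1.** *Suppose that the interactions are reciprocal, and let $C_0>0$. There are $C,\epsilon_0>0$ such that, for $0<\epsilon<\epsilon_0$ and on every periodic domain, every solution of (1) with $|u|\le C_0\epsilon$ for all $t\ge0$ satisfies*

$$
\|\partial_tu\|\le C\epsilon^{3/2}\|u\|.
$$

**Theorem 2.** *Suppose that the interactions are not reciprocal, that the quadratic coefficients are non-zero, that $r_1,r_q>0$, and that $q$ is transcendental. There is $c>0$ with the following property. For every integer $N\ge1$ and all sufficiently small $\epsilon>0$, there is a periodic domain on which (1) has a compact invariant set with topological entropy*

$$
h_{\rm top}\ge cN\epsilon .
$$

*The solutions in this set satisfy $|u|\le C_N\epsilon$, with $C_N$ independent of $\epsilon$, and $\|\partial_tu\|\ge c\epsilon\|u\|>0$.*

Under the non-degeneracy assumptions of Theorem 2, therefore, chaos on the three-wave time scale exists **if and only if** reciprocity fails. Table 1 compares this with the earlier predictions.

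| Coefficients | Expected in [8] | Proved here |
|---|---|---|
| $q<\frac12$, $Q_{zw}Q_{zz}>0$ | steady patterns | steady to leading order |
| $q>\frac12$, both products positive, $\kappa=1$ | steady patterns | steady to leading order |
| $q>\frac12$, both products positive, $\kappa\ne1$ | steady patterns | chaos exists |
| a negative product | chaos possible | chaos exists |

*Table 1. The expectations of [8] concern states reached from random initial conditions. The last column concerns all solutions of amplitude $O(\epsilon)$.*

## 4. Two-layer Brusselator model

With the standard values $A=3$, $B=9$ and equal coupling constants $\beta=\alpha$, the model of [3, 8] is

$$
\begin{aligned}
\partial_tU_i&=8U_i+9V_i+D_{U_i}\nabla^2U_i+\alpha(U_{3-i}-U_i)+(3U_i^2+6U_iV_i+U_i^2V_i),\\
\partial_tV_i&=-9U_i-9V_i+D_{V_i}\nabla^2V_i+\alpha(V_{3-i}-V_i)-(3U_i^2+6U_iV_i+U_i^2V_i),
\end{aligned}
$$

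for $i=1,2$. For weak coupling, the criterion can be evaluated by hand.

### 4.1 Linear theory

At $\alpha=0$, take $(D_{U_1},D_{V_1})=(2,\frac92)$ and $(D_{U_2},D_{V_2})=q^{-2}(2,\frac92)$. Each layer has the linear matrix

$$
m(\nu)=\begin{pmatrix}8-2\nu&9\\-9&-9-\frac92\nu\end{pmatrix},
$$

with $\nu=k^2$ in layer 1 and $\nu=k^2/q^2$ in layer 2. Its trace is negative and its determinant is $9(\nu-1)^2$. The layers are thus critical at $k=1$ and $k=q$ respectively, with null vector $(3,-2)$.

For general diffusion constants, the determinant in one layer is $D_UD_Vk^4+(9D_U-8D_V)k^2+9$. The map $(D_U,D_V)\mapsto(D_UD_V,\,9D_U-8D_V)$ has Jacobian $-8D_V-9D_U\ne0$. By the implicit function theorem, for small $\alpha$ and $\epsilon$ the four diffusion constants can be adjusted so that $\sigma(j)=\epsilon r_j$ and $\sigma'(j)=0$ at $j=1,q$. The assumptions of Section 2 then hold.

### 4.2 Weakly nonlinear theory

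Each critical eigenvector equals $(3,-2)+O(\alpha)$ in its own layer. In the other layer it equals

$$
-\alpha\, m(\nu)^{-1}\binom{3}{-2}+O(\alpha^2)=\frac{\alpha}{18(\nu-1)^2}\binom{18+27\nu}{-22-8\nu}+O(\alpha^2),
$$

where $\nu=q^2$ for $v_q$ and $\nu=q^{-2}$ for $v_1$. The left eigenvectors are found by changing the sign of the $V$ components and dividing by $\sum_i(U_i^2-V_i^2)=5+O(\alpha)$. Writing $S_i=U_i+V_i$, we have, for any three critical eigenvectors $v,v',v''$,

$$
v^\dagger\cdot\mathcal B(v',v'')=\frac{6}{5+O(\alpha)}\sum_{i=1}^2S_i\,(S_i'S_i''-V_i'V_i'').
$$

Hence $Q_{zh}$ and $Q_{wh}$ both equal $-\frac{18}5+O(\alpha)$. Up to $O(\alpha^2)$,

$$
Q_{zw}=\alpha\,\frac{q^2-16}{5(q^2-1)^2},\qquad Q_{zz}=\alpha\,\frac{4-19q^2}{5(q^2-1)^2},
$$

and $Q_{wz}$, $Q_{ww}$ are given by the same two expressions with $q^2$ replaced by $q^{-2}$. For $q>\frac12$ it follows that

$$
\lim_{\alpha\to0}\kappa=1+\frac{60\,(q-q^{-1})^2}{(19q^2-4)(19q^{-2}-4)}>1 .
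$$

**Corollary 3.** *Fix a transcendental $q\in(0,1)$, and let $\alpha>0$ be sufficiently small.*

1. *If $q<2/\sqrt{19}$, the Brusselator is in case (a), and Theorem 2 applies.*
2. *If $2/\sqrt{19}<q<\frac12$, it is reciprocal, and Theorem 1 applies.*
3. *If $\frac12<q<1$, all six quadratic coefficients are negative, yet it is in case (c), and Theorem 2 applies.*

Case (c) is not confined to weak coupling. The coefficients reported in [8] for $\alpha=\beta=1$ and $q=0.5176$ are all negative and give $\kappa\approx1.27$. Granting those values, Theorem 2 applies at all nearby transcendental $q$.

## 5. Reciprocal interactions

We prove Theorem 1. No constant in this section depends on $\Omega$. By parabolic regularity, all derivatives of $u$ are bounded for $t\ge1$, so total time derivatives average to zero.

Let $y$ be either $u$ or $\partial_tu$. In both cases $\partial_ty=\mathcal Ly+f$ with $|f|\le C\epsilon|y|$. Let $y^{(j)}$ be the scalar field whose Fourier coefficients are $v^\dagger(k)\cdot\hat y$ on $\mathcal A_j$ and zero elsewhere. Let $y^{s}$ be what remains of $y$ when these two critical components are removed.

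Young's inequality in time and Parseval's identity give $\|y^s\|\le C\|f\|$. Squaring and averaging the equation $\partial_ty^{(j)}-\sigma y^{(j)}=f^{(j)}$ gives $\|\sigma y^{(j)}\|\le C\|f\|$, because the cross term is a time derivative. Since $(k-j)^2\le C(|\sigma|+\epsilon)$ by (2), the Cauchy–Schwarz inequality yields

$$
\|y^s\|\le C\epsilon\|y\|,\qquad \|(k-j)\,y^{(j)}\|\le C\epsilon^{1/2}\|y\|. \tag{5}
$$

Here functions of $k$ act as Fourier multipliers.

Choose smooth radial cut-offs $\chi_j$, supported in $\mathcal A_j$ and equal to one near the circle. Put $z=\chi_1(k)\,v_1^\dagger\cdot u$ and $w=\chi_q(k)\,v_q^\dagger\cdot u$. These are convolutions with integrable kernels, so $|z|+|w|\le C\epsilon$ pointwise. On $\mathcal A_j$, the multipliers $\chi_j-1$, $v-v_j$ and $v^\dagger-v_j^\dagger$ are $O(|k-j|+\epsilon)$. So (5) gives

$$
\|z-u^{(1)}\|+\|w-u^{(q)}\|+\|u-zv_1-wv_q\|\le C\epsilon^{1/2}\|u\|, \tag{6}
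$$

and the same inequality with every field replaced by its time derivative.

Now multiply the equation for $u^{(1)}$ by $\partial_tu^{(1)}$, and that for $u^{(q)}$ by $\mu\,\partial_tu^{(q)}$. Add and average. The linear terms drop out. In the nonlinear terms we make three replacements:

- $v^\dagger(k)$ by $v_j^\dagger$, after moving this multiplier onto $\partial_tu^{(j)}$;
- $\partial_tu^{(1)}$ and $\partial_tu^{(q)}$ by $\partial_tz$ and $\partial_tw$;
- $\mathcal N_\epsilon(u)$ by $\frac12\mathcal B(zv_1+wv_q,\,zv_1+wv_q)$.

By (5), (6) and the pointwise bounds, each costs at most $C\epsilon^{3/2}\|u\|\,\|\partial_tu\|$. What remains is the average of

$$
\partial_tz\,\big(\tfrac12Q_{zh}z^2+Q_{zw}zw+\tfrac12Q_{ww}w^2\big)+\mu\,\partial_tw\,\big(\tfrac12Q_{zz}z^2+Q_{wz}zw+\tfrac12Q_{wh}w^2\big).
$$

If $q>\frac12$, then by (4) this is the time derivative of

$$
\tfrac16Q_{zh}z^3+\tfrac12Q_{zw}z^2w+\tfrac12Q_{ww}zw^2+\tfrac16\mu Q_{wh}w^3 .
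$$

If $q<\frac12$, terms with one factor $z$ and two factors $w$ have zero spatial mean, since the annuli are thin. The other terms form a time derivative in the same way. In both cases the average vanishes.

By (5) with $y=\partial_tu$, the two critical components control $\|\partial_tu\|$. Therefore $\|\partial_tu\|^2\le C\epsilon^{3/2}\|u\|\,\|\partial_tu\|$, which proves Theorem 1. ∎

## 6. Networks of triads

We now assume the hypotheses of Theorem 2. Rescaling lengths so that $z$ and $w$ are exchanged turns case (b) into case (a), with $q$ replaced by $1/q\in(1,2)$. The arguments below allow this range, so it is enough to treat cases (a) and (c).

### 6.1 Wavevectors

Identify the plane with $\mathbb C$. Let $\omega=e^{i\pi/3}$, and choose unit complex numbers with

$$
\zeta_z+\zeta_z^{-1}=q,\qquad \zeta_w+\zeta_w^{-1}=q^{-1}. \tag{7}
$$

Define a grid of critical wavevectors

$$
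k_{m,n}=q^{\iota}\,\zeta_z^m\zeta_w^n,\qquad \iota\in\{0,1\},\quad \iota\equiv m+n \pmod 2 .
$$

Even sites are $z$ modes and odd sites are $w$ modes. If $q<\frac12$, we omit $\zeta_w$ and keep only the row $n=0$. By (7),

$$
k_{m-1,n}+k_{m+1,n}=k_{m,n}\quad(\iota=1),\qquad k_{m,n-1}+k_{m,n+1}=k_{m,n}\quad(\iota=0).
$$

The two types of triad in (3) are thus horizontal triples centred on $w$ sites and vertical triples centred on $z$ sites. Two circles meet in at most two points, so the only other triad containing a grid vector $k$ is $k=\omega k+\bar\omega k$.

In case (c), we use the 18 sites in Figure 1, together with $\omega k_{3,0}$ and $\bar\omega k_{3,0}$. These 20 modes form ten triads. In case (a), we keep only the row $n=0$ and the two extra vectors. In either case we call the result the *network*.

```
 n =  4                        o
      3                        o
      2                        P2
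      1    o    o    P3   *    *
      0                   z    w    S    P1   o    o    o
     -1                   P4
     -2                   o
     -3                   o
    m =   -3   -2   -1    0    1    2    3    4    5    6
```

*Figure 1. The network in case (c). The loop passes through $z$, $w$ and the two starred sites. The modes $P_1,\dots,P_4$ are called pumps. The two equilateral partners of $P_1$ are not shown.*

In case (c), every network vector is an integer combination of

$$
k_{0,0},\ k_{1,0},\ k_{1,1},\ k_{0,1},\ k_{4,0},\ k_{6,0},\ k_{-3,1},\ k_{1,4},\ k_{0,-3},\ \omega k_{3,0}. \tag{8}
$$

In case (a), we keep only the members of (8) with $n=0$.

**Lemma 4.** *The vectors (8) are independent over $\mathbb Q$. If a triad contains a network vector but is not a triad of the network, then its other two vectors lie outside the rational span of (8).*

*Proof.* The discriminants of the quadratic equations for $\zeta_z,\zeta_w,\omega$ are $q^2-4$, $q^{-2}-4$ and $-3$. As $q$ is transcendental, no product of these is a square in $\mathbb Q(q)$. The monomials $\zeta_z^a\zeta_w^b\omega^c$, with $a,b,c\in\{0,1\}$, are therefore independent over $\mathbb Q(q)$.

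It follows that a rational relation between grid vectors is an identity, valid for every non-zero $q$ and every solution of (7). We may test it in the limits $q\to\infty$ with $\zeta_z\sim q^{\pm1}$, and $q\to0$ with $\zeta_w\sim q^{\mp1}$. In each limit, $|k_{m,n}|$ behaves like a power of $\max(q,1/q)$. Table 2 lists the exponents in case (c).

| Exponent of $k_{m,n}$ | Dominant vectors in (8) | Other grid vectors in (8) | Sites adjacent to the network | Their exponents |
|---|---|---|---|---|
| $m+\iota$ | $k_{4,0}$: 4; $k_{6,0}$: 6 | $\le2$ | $(m,\pm1)$, $2\le m\le6$; $(7,0)$ | 3, 5, 7; 8 |
| $-m+\iota$ | $k_{-3,1}$: 3 | $\le1$ | $(m,0),(m,2)$, $-3\le m\le-1$; $(-4,1)$ | 2, 4; 5 |
| $n-\iota$ | $k_{1,4}$: 3 | $\le1$ | $(0,n),(2,n)$, $2\le n\le4$; $(1,5)$ | 2, 4; 5 |
| $-n-\iota$ | $k_{0,-3}$: 2 | $\le0$ | $(\pm1,n)$, $-3\le n\le-1$; $(0,-4)$ | 1, 3; 4 |

*Table 2. Growth exponents in the four limits.*

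In a rational relation between the vectors (8), the coefficient of $\omega k_{3,0}$ must vanish. By the table, so must those of the five dominant vectors. The remaining vectors are $1$, $q\zeta_z$, $\zeta_z\zeta_w$ and $q\zeta_w$, which are independent.

In each row of the table, a rational combination of the grid vectors in (8) either has one of the dominant exponents or obeys the bound in the third column. The adjacent sites do neither, so they lie outside the span. A horizontal or vertical triple that meets the network without lying in it contains an adjacent site. If one of its vectors is outside the span and another is inside, the third must be outside too.

Every other relevant triad contains a vector $\omega^{\pm1}k$, where $k$ is a grid vector different from $k_{3,0}$. Since $\bar\omega=1-\omega$, this lies in the span only if $k$ is a rational multiple of $k_{3,0}$. The same limits show that distinct grid vectors are never parallel.

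In case (a), the first two limits give independence and exclude $(7,0)$ and $(-1,0)$. Sites with $n=\pm1$ are excluded because they involve $\zeta_w$. The vectors $\omega^{\pm1}k$ are treated as before. ∎

### 6.2 Chaos in the amplitude equations

Give each network mode a real amplitude $X_k$ and its own growth rate $a_k$. The amplitude equations are

$$
\dot X=\mathcal F(X),\qquad \mathcal F_k(X)=a_kX_k+\text{the quadratic terms from the network triads containing }k. \tag{9}
$$

By a *horseshoe* we mean a compact hyperbolic invariant set on which the flow is a suspension of the shift on two symbols. We use three known results.

**(H1)** For some $\lambda_1,\lambda_2>0$, the Shimizu–Morioka system

$$
\xi_1'=\xi_2,\qquad \xi_2'=\xi_1-\lambda_1\xi_2-\xi_1\xi_3,\qquad \xi_3'=-\lambda_2\xi_3+\xi_1^2
$$

has a Lorenz attractor [14]. Such an attractor contains a transverse homoclinic orbit to a hyperbolic periodic orbit [15, 16], and hence a horseshoe [17].

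**(H2)** Horseshoes persist under perturbations that are $C^1$-small on a neighbourhood [17].

**(H3)** In a slow–fast system, a compact piece of critical manifold persists if the fast linearisation has no eigenvalue on the imaginary axis. It remains normally hyperbolic, and its flow is $C^1$-close to the reduced flow [18]. With (H2), a horseshoe of the reduced system therefore gives one of the full system.

**Proposition 5.** *The rates of the modes other than the pumps can be chosen so that the following holds. For every compact $\Theta\subset(0,\infty)$ and all sufficiently large $d$, equations (9) have a horseshoe whenever the pump rates lie in $-d\,\Theta$.*

*Proof.* We build up the network in four steps, fixing the parameters of each step before taking the next limit.

*Step 1: three modes.* Consider

$$
\dot z=az+(b_1+Q_{zw}s)w,\qquad \dot w=a'w+(b_2+Q_{zz}s)z,\qquad \dot s=a_Ss+Q_{zw}zw, \tag{10}
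$$

and suppose that

$$
b_1b_2<0,\qquad \chi:=Q_{zw}b_2+Q_{zz}b_1\ne0. \tag{11}
$$

For small $\tau>0$, choose

$$
a+a'=-\lambda_1\tau,\qquad aa'=b_1b_2-\tau^2,\qquad a_S=-\lambda_2\tau .
$$

Then $a=a_0+O(\tau)$, where $a_0^2=-b_1b_2$. We select the sign of $a_0$ so that $\rho^{-2}:=\chi Q_{zw}a_0/b_1$ is positive. The variable $v=az+b_1w$ satisfies

$$
\dot z=v+Q_{zw}sw,\qquad \dot v=-\lambda_1\tau v+\tau^2z+s\,(aQ_{zw}w+b_1Q_{zz}z).
$$

Put $z=\rho\tau^{3/2}\xi_1$, $v=\rho\tau^{5/2}\xi_2$ and $s=-\tau^2\xi_3/\chi$. Then $w=-a_0z/b_1+O(\tau^{5/2})$, so the last bracket is $\chi z+O(\tau^{5/2})$. With time multiplied by $\tau$, system (10) becomes the Shimizu–Morioka system plus polynomial terms of order $\tau$. By (H1) and (H2), it has a horseshoe for small $\tau$.

*Step 2: the loop.* Write $z=X_{0,0}$, $w=X_{1,0}$ and $S=X_{2,0}=S_0+s$. For now, regard the pumps and $X_{4,0}$ as constants. The equation for $S$ is

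$$
\dot S=a_SS+Q_{zw}zw+Q_{zw}P_1X_{4,0}.
$$

It agrees with (10) if its last term equals $F:=-a_SS_0$.

In case (a), take $S_0=1$. Then $(b_1,b_2)=(Q_{zw},Q_{zz})$, and (11) holds.

In case (c), take $\Lambda$ large and put

$$
P_2=P_4=\Lambda,\quad P_3=\Lambda^2y,\quad a_{1,1}=a_{0,1}=-\Lambda^2,\quad X_{1,1}=\tilde z/\Lambda,\quad X_{0,1}=\tilde w/\Lambda .
$$

The equations around the loop are

$$
\begin{aligned}
\dot z&=a_{0,0}z+Q_{zw}Sw+Q_{ww}\tilde w,&\qquad \Lambda^{-2}\dot{\tilde z}&=-\tilde z+Q_{zw}y\tilde w+Q_{ww}w,\\
\dot w&=a_{1,0}w+Q_{zz}Sz+Q_{wz}\tilde z,&\Lambda^{-2}\dot{\tilde w}&=-\tilde w+Q_{zz}y\tilde z+Q_{wz}z .
\end{aligned}
$$

If $\Delta:=1-Q_{zw}Q_{zz}y^2>0$, the fast variables $\tilde z,\tilde w$ are damped. Eliminating them gives (10), with $a-a_{0,0}=a'-a_{1,0}=Q_{ww}Q_{wz}/\Delta$ and

$$
\binom{b_1}{b_2}=\begin{pmatrix}Q_{zw}&Q_{zz}Q_{ww}^2\\ Q_{zz}&Q_{zw}Q_{wz}^2\end{pmatrix}\binom{S_0}{y/\Delta}. \tag{12}
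$$

This matrix has determinant $Q_{zz}^2Q_{ww}^2(\kappa^2-1)$, which is non-zero because $\kappa>0$ and $\kappa\ne1$. This is where non-reciprocity enters. Since $y/\Delta$ takes every real value, we can arrange (11). Each column of the matrix has entries of one sign, so $b_1b_2<0$ forces $S_0\ne0$ and $y\ne0$. By (H3), the horseshoe persists for large $\Lambda$.

*Step 3: the forcing of $S$.* We now let $X_{4,0},X_{5,0},X_{6,0}$ evolve. For small $\nu>0$, put

$$
X_{m,0}=x_m/\nu,\qquad a_{4,0}=a_{6,0}=-Q_{zw}/\nu,\qquad a_{5,0}=-Q_{zz}/\nu,\qquad P_1=\nu F/Q_{zw}\ne0 .
$$

The forcing of $S$ is then $Fx_4$, and

$$
\nu\dot x_4=Q_{zw}(x_5x_6-x_4)+\nu^3FS,\qquad \nu\dot x_5=Q_{zz}(x_4x_6-x_5),\qquad \nu\dot x_6=Q_{zw}(x_4x_5-x_6).
$$

The fast equilibrium $(1,1,1)$ has characteristic polynomial

$$
\lambda^3+(2Q_{zw}+Q_{zz})\lambda^2-4Q_{zw}^2Q_{zz},
$$

which has no root on the imaginary axis. By (H3), the horseshoe persists for small $\nu$.

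*Step 4: the pumps.* Each pump $P$ has been given a constant value $P^*\ne0$. It belongs to one further triad $(P,H,H')$, whose other two modes belong to no other network triad. The equations are

$$
\dot P=-d_PP+Q_0HH'+\cdots,\qquad \dot H=a_HH+Q_1PH',\qquad \dot H'=a_{H'}H'+Q_2PH,
$$

where the dots involve only modes already treated. The product $Q_1Q_2$ equals $Q_{wh}^2$ for $P_1$, $Q_{zw}Q_{zz}$ for $P_3$, and $Q_{wz}Q_{ww}$ for $P_2$ and $P_4$. It is positive for every pump that is present.

Put $H=d_P^{1/2}h$ and $H'=d_P^{1/2}h'/Q_0$. As $d_P\to\infty$, the pump is fast and damped. The reduced system has $P=hh'$ and

$$
\dot h=h\big(a_H+(Q_1/Q_0)h'^2\big),\qquad \dot h'=h'\big(a_{H'}+Q_0Q_2h^2\big).
$$

Choose $a_H$ and $a_{H'}$ so that $(h,h')=(P^*,1)$ is an equilibrium. Its eigenvalues are $\pm2P^*\sqrt{Q_1Q_2}$, so it is hyperbolic. These planar systems do not depend on the other modes. The product of their equilibria with the horseshoe of Step 3 is therefore a horseshoe of the reduced system. Applying (H3), uniformly for $d_P/d\in\Theta$, completes the proof. ∎

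### 6.3 Setting the growth rates

In the PDE, we obtain the rates $a_k$ by moving the wavevectors slightly off the critical circles. Replace $k$ by $k+\epsilon^{1/2}\delta(k)$, where $\delta$ is additive so that triads are preserved. By (2), the growth rate is $\epsilon(a_k+o(1))$, with

$$
a_k=r_{|k|}-c_{|k|}e_k^2,\qquad e_k=\delta(k)\cdot k/|k|. \tag{13}
$$

**Lemma 6.** *There is an additive map $\delta$ for which (9), with the rates (13), has a horseshoe.*

*Proof.* Rescaling amplitudes and time in (9) multiplies all rates by any chosen positive number. So we may suppose that the non-pump rates in Proposition 5 are less than $\min(r_1,r_q)$. They are then given by real values of $e_k$.

By Lemma 4, we may choose $\delta$ freely on the vectors (8). Start from $k_{0,0}$ and add the triads one at a time. Each brings one new vector of (8) and two new modes. These modes are not parallel, so both of their values $e_k$ can be prescribed. The only exception is the triad that closes the loop in case (c). It brings only $P_4$, and $e_{P_4}$ is a linear function of the values already prescribed.

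This function depends on $e_{P_3}$. Indeed, changing $e_{P_3}$ alone changes $\delta(k_{0,1})$ by a non-zero vector perpendicular to $k_{0,1}$. That vector has a non-zero component along $k_{0,-1}=k_{0,0}-k_{0,1}$.

Take $e_{P_1}=e_{P_2}=E$ and $e_{P_3}=\theta E$. For at least one $\theta\in\{1,2\}$, the ratio $e_{P_4}/E$ has a non-zero limit as $E\to\infty$. Proposition 5 then applies with $d=E^2$. In case (a), only $P_1$ is needed. ∎

We fix this $\delta$ and this horseshoe. Neither depends on $N$ or $\epsilon$.

## 7. Chaos in the partial differential equation

Take $N$ copies of the network and of $\delta$, rotated by unit complex numbers that are linearly independent over $\mathbb Q(q,\zeta_z,\zeta_w,\omega)$. Let $\mathcal K$ be the set of all their wavevectors and the negatives of these. Lemma 4 remains true for $\mathcal K$. In particular, the copies do not interact at quadratic order, and a sum of two vectors of $\mathcal K$ lies on a critical circle only if it belongs to $\mathcal K$.

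Let $\mathcal O$ be the finite set of critical vectors outside $\mathcal K$ that share a triad with a vector of $\mathcal K$. None of them lies in the rational span of $\mathcal K$. Constants in Sections 7.1 and 7.2 may depend on $N$, unless we say otherwise.

### 7.1 Choice of domain

The lattice of wavevectors allowed by the domain must contain points $k^\epsilon$ near the vectors $k\in\mathcal K$. We call these points *active*. The lattice will also contain many nearly neutral modes, which we control by excluding parameters, as is usual in small-divisor problems. For a lattice point $p$, put

$$
\gamma_p=\begin{cases}|\sigma(|p|)|&\text{if $p$ is inactive and lies in }\mathcal A_1\cup\mathcal A_q,\\ 1+|p|^2&\text{otherwise.}\end{cases}
$$

**Lemma 7.** *For all small $\epsilon$, there is a lattice $\Gamma$ containing points $k^\epsilon=k+\epsilon^{1/2}(\delta(k)+o(1))$, depending additively on $k\in\mathcal K$, such that*

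$$
\gamma_p\ge K\epsilon^{3/2},\qquad \gamma_p\,\gamma_{p-k^\epsilon}\ge K\epsilon^2\qquad(p\in\Gamma,\ k\in\mathcal K), \tag{14}
$$

*where $K\to\infty$ as $\epsilon\to0$.*

*Proof.* Extend $\delta=(\delta_1,\delta_2)$ additively to the group generated by $\mathcal K\cup\mathcal O$. On this group, choose a real additive function $\psi$ that vanishes on $\mathcal K$ and satisfies $0<|\psi|<1$ on $\mathcal O$.

Let $\eta>0$ be small. Apply Kronecker's theorem to a basis of the group. By compactness of the torus, there is $R(\eta)$ such that, for $i=1,2$, every disc of radius $R(\eta)$ contains a point $\ell_i$ with

$$
p\cdot\ell_i\equiv\psi(p)-\eta\,\delta_i(p)+O(\eta^2)\pmod{2\pi}\qquad(p\in\mathcal K\cup\mathcal O).
$$

Put $L=\eta\epsilon^{-1/2}$, and let $\eta\to0$ with $\epsilon$ so slowly that $L\to\infty$ and $R(\eta)/L\to0$. Choose $\ell_1$ and $\ell_2$ within $R(\eta)$ of $(L,0)$ and $(0,L)$, and let

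$$
\Gamma_0=\{p:\ p\cdot\ell_1,\ p\cdot\ell_2\in2\pi\mathbb Z\}.
$$

The lattice point nearest to $k\in\mathcal K$ has the required form, and depends additively on $k$. Every inactive point $p$ satisfies

$$
s_p:=\operatorname{dist}(p,\mathcal K\cup\mathcal O)\ge c/L=c\,\epsilon^{1/2}/\eta .
$$

These properties survive if we replace $\Gamma_0$ by $\Gamma=(1+\tau\epsilon^{1/2})\Gamma_0$, with $|\tau|\le\eta^{1/4}$. Each $s_p$ changes only by a factor $1+o(1)$ in the annuli.

We claim that $\tau$ can be chosen so that every inactive $p$ in the annuli satisfies

$$
\gamma_p\ge\eta^{-1/2}\big(\epsilon^{3/2}+\epsilon^2s_p^{-2}\big). \tag{15}
$$

The right side is $o(\epsilon)$. By (2), the inequality can fail only if $p$ is at distance $(\epsilon r_j/c_j)^{1/2}(1+o(1))$ from the circle of radius $j$. For such a point, $|\partial\sigma/\partial\tau|\ge c\epsilon$ throughout the range of $\tau$. So $p$ excludes a set of $\tau$ of measure at most $C\eta^{-1/2}(\epsilon^{1/2}+\epsilon s_p^{-2})$.

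These points are $c/L$ apart and lie in bands of width less than $1/L$. There are at most $CL$ of them, and at most $CLs$ have $s_p\le s$. Dyadic summation gives $\sum s_p^{-2}\le CL^2$. The total excluded measure is therefore at most $C\eta^{-1/2}(\eta+\eta^2)$. This is less than $\eta^{1/4}$, which proves the claim.

The first inequality in (14) follows, with $K=c\eta^{-1/2}$. So does the second, unless $p$ and $p'=p-k^\epsilon$ are both inactive and in the annuli. In that case, let $d(\cdot)$ denote distance from the critical circles, and suppose by symmetry that $d(p')\ge d(p)$.

The critical circles meet their translates by $k$ only at points of $\mathcal K\cup\mathcal O$. They meet transversally, because no triangle with sides in $\{1,q\}$ is degenerate. Hence $d(p)+d(p')\ge cs_p-O(\epsilon^{1/2})$. Since $s_p\gg\epsilon^{1/2}$, this gives $\gamma_{p'}\ge cs_p^2$. Multiplying by (15) completes the proof. ∎

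### 7.2 Construction of solutions

We work on the periodic domain dual to $\Gamma$. For even fields $f=\sum_pf_p(t)e^{ip\cdot x}$, defined for all $t\in\mathbb R$, put

$$
|f|_0=\sum_p\sup_t|f_p|,\qquad |f|_\pm=\sum_p\gamma_p^{\pm1/2}\sup_t|f_p| .
$$

The first norm is submultiplicative. Let $\Pi$ remove the critical component from each active mode, and let $\mathcal Gf$ be the bounded solution of $\partial_ty=\mathcal Ly+\Pi f$ in the range of $\Pi$. It is found by integrating forwards for damped components and backwards for growing ones. Thus $\sup|(\mathcal Gf)_p|\le C\gamma_p^{-1}\sup|f_p|$, and $|\mathcal Gf|_+\le C|f|_-$.

With $T=\epsilon t$, we look for a solution

$$
u=\epsilon u_1+\epsilon^2u_2+W,\qquad u_1=\sum_{k\in\mathcal K}X_k(T)\,v(|k^\epsilon|)\,e^{ik^\epsilon\cdot x},\qquad u_2=\tfrac12\mathcal G\mathcal B(u_1,u_1),
$$

where $X_{-k}=X_k$ and $\Pi W=W$. Equation (1) is equivalent to

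$$
W=\mathcal G\big[\mathcal N_\epsilon(u)-\tfrac12\epsilon^2\mathcal B(u_1,u_1)\big], \tag{16}
$$

$$
\frac{dX_k}{dT}=\epsilon^{-1}\sigma(|k^\epsilon|)X_k+\epsilon^{-2}\,v^\dagger(|k^\epsilon|)\cdot\mathcal N_\epsilon(u)_{k^\epsilon}. \tag{17}
$$

*Estimates.* Suppose that $X$ stays in a fixed bounded set and that $|W|_+\le\epsilon^{9/4}$. Every wavevector of $\mathcal B(u_1,u_1)$ is either active or a fixed distance from the circles, so $|u_2|_0\le C$. By (14), $|W|_0\le K^{-1/2}\epsilon^{3/2}$. Consequently,

$$
\mathcal N_\epsilon(u)-\tfrac12\epsilon^2\mathcal B(u_1,u_1)=\epsilon\mathcal B(u_1,W)+\mathcal R,\qquad |\mathcal R|_0\le C\epsilon^3 .
$$

The two inequalities in (14) give

$$
|\mathcal R|_-\le CK^{-1/2}\epsilon^{9/4},\qquad |\epsilon\mathcal B(u_1,W)|_-\le CK^{-1/2}|W|_+ .
$$

For small $\epsilon$, the right side of (16) therefore again has $|\cdot|_+\le\epsilon^{9/4}$. Moreover, if $X^j$ collects the amplitudes of the $j$th copy, then (17) takes the form

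$$
\frac{dX^j}{dT}=\mathcal F(X^j)+g_j(T),\qquad \sup_T|g_j|=o(1), \tag{18}
$$

uniformly over all such $X$ and $W$.

*Shadowing.* Choose any $N$ orbits $\xi_j(\vartheta)$ of the horseshoe. Each copy needs its own clock $T_j$, so we put

$$
X^j(T_j(\vartheta))=\xi_j(\vartheta)+Y_j(\vartheta),\qquad T_j(0)=0.
$$

Dropping the index, (18) becomes

$$
Y'-D\mathcal F(\xi)Y=G:=T'\big[\mathcal F(\xi+Y)+g(T)\big]-\mathcal F(\xi)-D\mathcal F(\xi)Y .
$$

Let $\Phi$ be the linearised flow along $\xi$, with stable and unstable projections $\pi^s$ and $\pi^u$. Let $n(\vartheta)$ be the covector that annihilates the stable and unstable spaces and has $n\cdot\mathcal F(\xi)=1$. It is enough to solve

$$
\begin{aligned}
T'&=\frac{1+n\cdot D\mathcal F(\xi)Y}{n\cdot[\mathcal F(\xi+Y)+g(T)]},\\[4pt]
Y(\vartheta)&=\int_{-\infty}^{\vartheta}\Phi(\vartheta,\vartheta')\pi^sG\,d\vartheta'-\int_{\vartheta}^{\infty}\Phi(\vartheta,\vartheta')\pi^uG\,d\vartheta' ,
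\end{aligned} \tag{19}
$$

since the first equation says that $n\cdot G=0$. In the second equation, $G$ is evaluated with this expression for $T'$. Both $T'-1$ and $G$ are then $O(|Y|^2+|g|)$, with constants depending only on the horseshoe.

*Fixed point.* Fix a small $\rho>0$, independent of $N$. Consider the set of tuples $(Y_j,T_j,W)$ for which:

- $|Y_j|\le\rho$, and $Y_j$ has Lipschitz constant at most $1$;
- $T_j(0)=0$, and $T_j(\vartheta)-\vartheta$ has Lipschitz constant at most $\rho$;
- $W$ is real and even, $\Pi W=W$, $|W|_+\le\epsilon^{9/4}$, and each $W_p$ has Lipschitz constant at most $1+|p|^2$.

This set is convex. It is compact under locally uniform convergence of each $Y_j$, $T_j$ and $W_p$.

A tuple determines $X$, then $u$, and then the $g_j$. The right sides of (16) and (19) define a new tuple. Once $\epsilon$ is so small that $|g_j|\le\rho^2$, the new $Y_j$, $Y_j'$ and $T_j'-1$ are $O(\rho^2)$. The new $W$ obeys the norm bound by the estimates above, and the Lipschitz bound by its differential equation. So the set is mapped into itself.

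The map is continuous. Its kernels decay exponentially in time for each mode, and the weight $\gamma_p^{1/2}\ge|p|$ at large $|p|$ makes the Fourier sums converge uniformly. The Schauder–Tychonoff theorem gives a fixed point. This is a bounded mild solution of (1), and hence a smooth one, defined for all $t\in\mathbb R$. It satisfies $|u|\le C_N\epsilon$ and

$$
|X^j(T_j(\vartheta))-\xi_j(\vartheta)|\le\rho\qquad(\vartheta\in\mathbb R,\ j=1,\dots,N). \tag{20}
$$

### 7.3 Entropy

Take the closure of the set of all these solutions and their time translates. By parabolic regularity, it defines a compact invariant set in the space of continuous functions on the domain.

The base of the horseshoe consists of two disjoint compact sections, one for each symbol. Let $T_*$ bound the return time. Consider two orbits that start on the base and remain within $3\rho$ of each other, after an increasing change of time, for $0\le\vartheta\le(m+1)T_*$. If $\rho$ is small, they pass through the flow boxes of the same sections in the same order. They therefore share their first $m$ symbols.

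Now prescribe the first $m$ symbols independently in each of the $N$ copies. By (20), any two of the resulting $2^{Nm}$ solutions differ by more than $\rho$ in some $X^j$, at some time $0\le T\le2(m+1)T_*$. The corresponding fields $u$ differ by at least $c\rho\epsilon$ in the supremum norm. Letting $m\to\infty$ gives

$$
h_{\rm top}\ge\frac{\log2}{2T_*}\,N\epsilon .
$$

Finally, $|\mathcal F|$ is bounded below near the horseshoe. By (18) and Parseval's identity, at every time the spatial root mean square of $\partial_tu$ is at least $cN^{1/2}\epsilon^2$, while that of $u$ is at most $CN^{1/2}\epsilon$. For small $\epsilon$, these two constants are independent of $N$. Both bounds pass to the closure, and Theorem 2 is proved. ∎

## 8. Summary and Discussion

The existence of chaos on the three-wave time scale is decided by the reciprocity condition (4). For $q<\frac12$, this condition is the sign rule of [7, 8], which is thereby proved in both directions as a statement about existence. For $q>\frac12$, the sign rule misses the invariant $\kappa$. Since $\kappa=1$ is a codimension-one condition, chaotic solutions are typical in that range whatever the signs. The weakly coupled Brusselator passes through all three regimes as $q$ varies.

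Our results do not conflict with the simulations of [8]. The chaotic sets are unstable and the domains are specially chosen, so random initial conditions need not approach them. Whether case (c) can support a chaotic *attractor* remains open. We have also not shown that the entropy grows in proportion to the area, or treated algebraic values of $q$, where extra resonances can occur. Theorem 1 leaves room for dynamics at larger amplitude or on slower time scales, such as that associated with the four-wave interactions in [9].

Equation (12) suggests where to look for stable time dependence in case (c). The loop allows the effective couplings between two modes to have opposite signs even though those within each triad agree. Simulations that resolve this loop, at parameters with $\kappa$ far from one, would be a natural next step.
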